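\documentclass{article}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\usepackage{cleveref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{result}{Result}

\title{The quantum limit of optical searches for a high-frequency gravitational wave background, and click receivers that reach it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well light travelling between freely falling optical elements can detect an isotropic Stochastic Gravitational Wave Background (SGWB). For total beam power $P$, loss $\eps$ per flight and running time $T$, the answer is set by
\[
\Lambda_{\max}=\frac{2(1-\eps)}{\eps}\,\frac{\omega_\gamma PT}{\hbar}\,H_0^2\int d\ln f\,\frac{\Omega_{\rm gw}(f)}{(2\pi f)^4}.
\]
If $\Lambda_{\max}<1.12$, no geometry, quantum state or adaptive readout gives a 95\% detection at 5\% false alarm. An ideal link with unentangled grid states succeeds at $\Lambda_{\max}=3$. For ordinary laser light we derive a sum rule that holds for every geometry, and give a compact three-arm resonator that collects $4/5$ of it at a chosen frequency. With 10\,MW at 1064\,nm, $\eps=10^{-5}$ and ten years, the Big Bang Nucleosynthesis (BBN) bound can in principle be reached up to 2.2\,MHz, and cannot be reached above 2.9\,MHz.
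\end{abstract}

\section{Introduction}
Gravitational waves (GWs) far above the kHz band would carry information about epochs that no other messenger reaches \cite{Aggarwal}. A primordial background obeys the BBN bound $h_{100}^2\int\Omega_{\rm gw}\,d\ln f\lesssim10^{-6}$ \cite{Caprini}, so a search becomes interesting once it passes this level. Building on \cite{Bringmann}, Kondo \cite{Kondo} proposed to read the GW modulation of a 1\,mW beam with a Josephson Junction Switching Current Detector (JJSCD) \cite{Krasnov}. That paper estimates strains between $10^{-19}$ and $10^{-24}$, and suggests that the ratio $\omega_\gamma/\omega_g$ of optical to GW frequency could carry the search below the BBN bound. The estimate keeps the noise of the junction and omits the quantum noise of the light. We ask what the best achievable sensitivity is, and which apparatus achieves it.

Parts of the answer are known. D'Agnolo and Ellis \cite{DAgnolo} gave heuristic limits in terms of the stored energy. The closest work is that of Guo et al.\ \cite{Guo}, who obtained quantum limits for one optical resonance with an antenna factor of order one. They take the L-shaped cavity \cite{Zhang} as the best antenna and leave the optimal measurement unspecified. Loop geometries were studied in \cite{Heisig}. It is also known that counting beats homodyne readout for weak random signals \cite{TsangNair,Ng,McCuller}, and that two-mode squeezing is optimal for sensing noise in a lossy mode if the idler is kept without loss \cite{Shi,Gardner,Gardner26}. Ref.~\cite{Gardner} found numerical evidence that non-Gaussian states, including grid states, can replace the idler.

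We go beyond these works in three ways.
\begin{enumerate}
\item We prove one finite-time bound for all layouts, spectra and adaptive quantum protocols, with a sharp coefficient.
\item We construct states and a measurement that attain this coefficient with no idler and no false clicks. The resulting sensitivity surpasses the single-resonance limit of \cite{Guo}.
\item For laser light we prove an exact sum rule. We give a resonator that collects $4/5$ of it, whereas the first resonance of the L-shaped cavity collects less than $0.53$.
\end{enumerate}
As in \cite{Guo}, these are quantum limits. Thermal and technical noise can only make an experiment worse, and we do not estimate them.

\Cref{sec:EMGW} defines the detectors and states the two bounds. \Cref{sec:scheme} gives the matching receivers, and \cref{sec:JJSCD} the role of the junction. Numbers and comparisons are in \cref{sec:sens}. The proofs are in the appendices. We set $c=1$.

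\section{EM and GW}\label{sec:EMGW}
\subsection{Phase of an EM wave in the background}
In the transverse traceless (TT) gauge, with $\omega_g=2\pi f$ and the conventions of \cite{Maggiore},
\begin{align}
h_{ij}&=\sum_{A=+,\times}\int_{-\infty}^{\infty}df\int d^2\hat k\;h_A(f,\hat{\bm k})\,e^A_{ij}\,e^{i\omega_g(t-\hat{\bm k}\cdot\bm x)},\\
\E[h_A(f,\hat{\bm k})h^*_{A'}(f',\hat{\bm k}')]&=\frac12S_h(|f|)\,\delta(f-f')\,\delta_{AA'}\frac{\delta^2(\hat{\bm k},\hat{\bm k}')}{4\pi},\label{eq:corr}\\
\sum_Ae^A_{ij}e^A_{kl}&=\Theta_{ik}\Theta_{jl}+\Theta_{il}\Theta_{jk}-\Theta_{ij}\Theta_{kl},\label{eq:pol}
\end{align}
where $\Theta_{ij}=\delta_{ij}-\hat k_i\hat k_j$. The characteristic strain and the energy density are
\begin{align}
h_c^2=2fS_h,\qquad \Omega_{\rm gw}=\frac{\omega_g^2h_c^2}{6H_0^2}.\label{eq:Omega}
\end{align}
We write $\E$ for the average over the background and $\langle\cdot\rangle$ for the average over $\hat{\bm k}$.

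A detector consists of \emph{stations} joined by \emph{legs}. A station is a small, freely falling element, such as a laser, mirror, beam splitter, squeezer, memory or counter. It stays at fixed TT coordinates, and we neglect the action of the GW inside it. A leg is a straight one-way flight through vacuum. We use geometric optics and assume $\omega_g\ll\omega_\gamma$. This class contains the setups of \cite{Kondo,Zhang,Heisig} and any network of free-mirror interferometers. It does not contain conversion in static fields, elastic antennas or matter waves.

On a leg of length $L$ and direction $\bm n$, light acquires the phase $\varphi=\frac12\omega_\gamma\int h_{ij}n^in^j\,dt$ \cite{Estabrook}. For a plane wave $h(u)e^A_{ij}$, with $u=t-\hat{\bm k}\cdot\bm x$ and $\mu=\hat{\bm k}\cdot\bm n$, we have $du=(1-\mu)dt$ along the ray. Hence
\begin{align}
d\varphi=\omega_\gamma F^Ah(u)\,du,\qquad F^A=\frac{e^A_{ij}n^in^j}{2(1-\mu)},\qquad\sum_A(F^A)^2=\frac{(1+\mu)^2}{4}.\label{eq:F}
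\end{align}
Integrating over the leg and using \cref{eq:corr}, we find
\begin{align}
\sigma^2&\equiv\E[\varphi^2]=\int_0^\infty df\,S_h(f)\,\frac{\omega_\gamma^2}{\omega_g^2}\,r(\omega_gL),\label{eq:sigma}\\
r(y)&=\Big\langle(1+\mu)^2\sin^2\frac{y(1-\mu)}{2}\Big\rangle=\frac23-\frac1{y^2}+\frac{\sin2y}{2y^3}.
\end{align}
Since $\sin2y<2y$, we have $r<2/3$, and $r\to2/3$ for long legs. The enhancement $\omega_\gamma/\omega_g$ of \cite{Kondo} is therefore fully included in what follows.

\subsection{Limit for arbitrary light}
We divide time into bins of length $\tau$, so short that $\varphi$ is constant in each. The bound will not depend on $\tau$. We make two assumptions on the resources.
\begin{itemize}
\item Each leg, including the optical surface that ends it, transmits at most $\eta=1-\eps$. The lost light is not recovered.
\item For every realization of $h_{ij}$, including $h_{ij}=0$, the mean power entering leg $\ell$ is at most $P_\ell$. We write $P=\sum_\ell P_\ell$.
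\end{itemize}
Everything else is free. The stations may have perfect clocks and memories, share entanglement, and apply any quantum operation conditioned on earlier outcomes. After a time $T$ the experiment says whether a background is present. Let $p_F$ be its false alarm probability and $p_D$ its detection probability, and put
\begin{align}
\mathcal B=\sqrt{p_Fp_D}+\sqrt{(1-p_F)(1-p_D)}.
\end{align}
We say that a background is \emph{detected} if $p_F\le0.05$ and $p_D\ge0.95$. This requires $\mathcal B\le0.436$.

\begin{result}\label{res:bound}
Every such experiment satisfies $\mathcal B\ge1-\Lambda_Q/2$, where
\begin{align}
\Lambda_Q\equiv\frac\eta\eps\sum_\ell\frac{P_\ell T}{\hbar\omega_\gamma}\,\sigma_\ell^2\;\le\;\Lambda_{\max}\equiv\frac{2\eta}{\eps}\,\frac{\omega_\gamma PT}{\hbar}\,H_0^2\int d\ln f\,\frac{\Omega_{\rm gw}}{\omega_g^4}.\label{eq:Lmax}
\end{align}
In particular, detection requires $\Lambda_{\max}\ge1.12$, and $p_F=0$ implies $p_D\le\Lambda_Q$.
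\end{result}
The proof is in \cref{app:bound}. It uses only the second moments of the background. The method, a suitable choice of the phase of the lost light, comes from \cite{Escher,Tsang}. Related loss limits on estimation precision are given in \cite{DDM,DDBS,Miao}.

\subsection{Sum rule for laser light}
Now let all inputs be coherent states and all stations be passive and linear, with infinitely heavy mirrors. The output, including the lost light, is then a coherent state. Let $\delta\alpha$ be the change of its amplitude to first order in $h$. Then $\Lambda_L=\E\|\delta\alpha\|^2$ is the mean number of signal photons. Let $U$ be the time-averaged energy on the legs.

\begin{result}\label{res:sum}
For every such network, $\Lambda_L=\int_0^\infty W(f)S_h(f)\,df$ with $W\ge0$ and
\begin{align}
\int_0^\infty W(f)\,df=\frac{\omega_\gamma UT}{12\hbar}.\label{eq:sum}
\end{align}
Every measurement of the output satisfies $\mathcal B\ge e^{-\Lambda_L/2}$. Detection therefore requires $\Lambda_L\ge1.66$, and so $\omega_\gamma UT\sup_fS_h\ge19.9\,\hbar$.
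\end{result}
The proof is in \cref{app:sum}. \Cref{eq:sum} extends Mizuno's relation between sensitivity and bandwidth \cite{Mizuno} to an isotropic background and to detectors of any size and shape. Folding, looping and recycling move the response in frequency, but cannot change its integral at fixed $U$.

\section{Detection scheme}\label{sec:scheme}
Both receivers below are silent when there is no GW, so that a single click is a detection. In this section the background is Gaussian.

\subsection{Grid-state link}
Take one leg with transmission $\eta$. In each bin the sender draws a random label $\theta$ from a two-dimensional torus and prepares a finite-energy grid state \cite{GKP,Duivenvoorden} whose grid is offset by $\theta$. On average this state holds $N_s$ photons. The sender adds a carrier of amplitude $\alpha>0$ and announces $\theta$ classically. The receiver subtracts the expected carrier and measures a projector $\Pi_\theta$. The states and the projector are written out in \cref{app:grid}. Define
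\begin{align}
G=\frac{1+N_s}{1+\eps N_s},\qquad
\zeta=\frac{\sum_{\beta\in\Gamma}|\beta|^2e^{-|\beta|^2}}{1-\sum_{\beta\in\Gamma\setminus0}e^{-|\beta|^2/2}},\qquad
\Gamma=\sqrt{\pi(G-1)}\,(\mathbb Z+i\mathbb Z).
\end{align}
We assume $G\ge5$. Then $\zeta<2\times10^{-4}$, and $\zeta$ falls exponentially with $G$.

\begin{result}\label{res:grid}
The click probability in a bin with phase $\varphi$ obeys $p(0)=0$ and
\begin{align}
\sqrt{p(\varphi)}\ge\sqrt{1-\zeta}\,|z|-|z|^2-(2N_s+1)|\varphi|,\qquad z=\sqrt{\eta G}\,\alpha\,(e^{i\varphi}-1).\label{eq:click}
\end{align}
Let $B$ be the bandwidth of $\varphi$. At fixed $\Lambda_Q$, in the limit $N_s\to\infty$, $N_s/\alpha\to0$ and $BT\to\infty$, the link achieves
\begin{align}
p_F=0,\qquad p_D\ge1-e^{-\Lambda_Q}.\label{eq:achieve}
\end{align}
For $\omega_gL\gg1$ we also have $\Lambda_Q\to\Lambda_{\max}$.
\end{result}
For weak signals \cref{eq:achieve} meets the bound $p_D\le\Lambda_Q$, so the coefficient in \cref{eq:Lmax} cannot be lowered. At the 95\% level, the optimal threshold lies between $\Lambda_{\max}=1.12$ and $3$. This is a factor of $1.64$ in strain. Two opposite legs that share the power perform equally well, and let the stations pass the carrier back and forth.

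\Cref{eq:click} is also informative at finite energy. The factor $G$ is the gain of two-mode squeezed light with a perfect idler \cite{Shi,Gardner26}. The link has gain at least $(1-\zeta)G$ with the same mean photon number and no entanglement. This matters because idler loss causes false clicks, which remove the advantage for weak signals \cite{Gardner}, and here the idler would have to reach the far station.

\subsection{Three-arm resonator}
The second receiver needs only laser light. Two beam splitters, with ratios $1{:}2$ and $1{:}1$, divide the carrier equally among three orthogonal arms of length $L$. The returning light leaves through one bright port and two dark ports, which correspond to the arm amplitudes
\begin{align}
\frac{(1,1,1)}{\sqrt3},\qquad\frac{(1,-1,0)}{\sqrt2},\qquad\frac{(1,1,-2)}{\sqrt6}.
\end{align}
A mirror at the bright port recycles the carrier. A mirror at each dark port is detuned so that one sideband at offset $f_0$ resonates, and a counter sits behind it. Dual recycling is due to Meers \cite{Meers}, and three orthogonal arms were considered in \cite{Liu}.

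\begin{result}\label{res:three}
Let $y=2\pi f_0L$. If the linewidth is small compared with $f_0$ and with the scale on which $S_h$ varies, the resonance produces
\begin{align}
\Lambda=w\,\frac{\omega_\gamma UT}{12\hbar}\,S_h(f_0),\qquad w=\frac45\Big[1-\frac{5}{14}y^2+\mathcal O(y^4)\Big]\label{eq:w}
\end{align}
signal photons. For two orthogonal arms the limit $y\to0$ gives $w=3/5$. The first resonance of the L-shaped cavity, with both sidebands counted, has $w<0.53$.
\end{result}
The calculation is in \cref{app:res}. The third arm helps because $h_{xx}+h_{yy}+h_{zz}=0$, so that no signal is wasted in the bright port. Suppose the resonance is placed where $S_h$ is largest. By Result~\ref{res:sum}, no passive network with the same stored energy then produces more than $5/4$ times as many signal photons as the short-arm resonator. The frequency $f_0$ is tuned by microscopic shifts of the two dark-port mirrors.

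\section{JJSCD as the counter}\label{sec:JJSCD}
In \cite{Kondo} the junction measures the beat between the carrier and the sideband. This beat carries the shot noise of the carrier. For 1\,mW at 1\,THz it is $\sqrt{2\hbar\omega_\gamma P}\simeq10^{-12}\,$W$/\sqrt{\rm Hz}$, at least seven orders of magnitude above the Noise Equivalent Power (NEP) assumed there. A low NEP becomes useful when the junction is placed at a dark port and absorbs the sideband photons directly.

Let $\eta_d$ be the probability that a signal photon leaves the resonator and switches the junction. Let $b$ be the mean number of background switches in the run. When $T$ is much longer than the inverse linewidth, the count is Poissonian with mean $\eta_d\Lambda+b$. Detection is achieved for
\begin{align}
\eta_d\Lambda\simeq
\begin{cases}
3.0&b\le0.05\ \text{(one click)},\\
4.8&b\le0.35\ \text{(two clicks)},\\
3.3\sqrt b&b\gg1.
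\end{cases}
\end{align}
An efficient counter with dark rate $\Gamma_d$ has ${\rm NEP}=\hbar\omega_\gamma\sqrt{2\Gamma_d}$. At 1\,THz, the best value used in \cite{Kondo}, $10^{-24}\,$W$/\sqrt{\rm Hz}$, corresponds to $0.1$ dark switches per day. Such a junction would be nearly ideal for a one-day run. Carrier leakage and thermal noise also contribute to $b$. At 1064\,nm the same formulas apply to an optical photon counter.

In the grid-state link a junction could only register the final bit. We specify $\Pi_\theta$ as an operator and do not offer a circuit for it.

\section{Sensitivity estimate}\label{sec:sens}
We take $\Omega_{\rm gw}$ constant on the octave $[f_0,2f_0]$ and zero elsewhere, so that $\int d\ln f\,(f_0/f)^4=15/64$. Setting the signal to 3 in \cref{eq:w,eq:Lmax}, with ideal counters and $\eta\simeq1$, gives
\begin{align}
h_c(f_0)\simeq
\begin{cases}
\sqrt{90\,\hbar f_0/(\omega_\gamma UT)}&\text{three-arm resonator},\\[2pt]
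39\,f_0\sqrt{\eps\hbar/(\omega_\gamma PT)}&\text{grid-state link}.
\end{cases}
\end{align}
We use $\eps=10^{-5}$ and ideal recycling of the carrier, so that a laser of power $P_{\rm in}$ sustains $P=P_{\rm in}/\eps$. Case A has the laser and the running time of \cite{Kondo}. Case B is a large facility. The resonator has $U=PL$, with $L=1$\,m in A and $L=10$\,m in B. For the link, legs of 50\,m and 500\,m bring $r$ within 2\% of its limit.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
&A&B\\
\hline
Laser&1\,mW, 1\,THz&100\,W, 1064\,nm\\
$T$, $f_0$&1 day, 10\,MHz&10 years, 1\,MHz\\
\hline
Single pass as in \cite{Kondo}, any readout&$>1.2\times10^{-16}$&$>3.9\times10^{-23}$\\
Three-arm resonator&$7.3\times10^{-19}$&$2.3\times10^{-25}$\\
Any passive laser network, same $U$&$>4.8\times10^{-19}$&$>1.5\times10^{-25}$\\
Grid-state link&$1.7\times10^{-21}$&$5.4\times10^{-28}$\\
Any protocol, same $P$ and $\eps$&$>1.0\times10^{-21}$&$>3.2\times10^{-28}$\\
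\hline
BBN bound&$1.5\times10^{-28}$&$1.5\times10^{-27}$\\
\hline
\end{tabular}
\caption{Smallest detectable $h_c(f_0)$. The single-pass row follows from $1.66\le\Lambda_L\le P_{\rm in}T\sigma^2/\hbar\omega_\gamma$ with $r<2/3$.}
\label{tab:sens}
\end{table}

\Cref{tab:sens} shows that the layout of \cite{Kondo} cannot reach the strains estimated there. With the same laser, the resonator improves on the true limit of that layout by two orders of magnitude in strain, and the link by almost five.

\paragraph{Reach of the BBN bound.}
If the spectrum lies above $f_0$, the integral in \cref{eq:Lmax} is at most $(2\pi f_0)^{-4}\int\Omega_{\rm gw}\,d\ln f$. A narrow band at $f_0$ approaches equality. Inserting the BBN value, we find that $\Lambda_{\max}$ equals a given threshold $\Lambda_*$ at
\begin{align}
f_*=2.21\,{\rm MHz}\left[\frac3{\Lambda_*}\cdot\frac{P}{10\,{\rm MW}}\cdot\frac{T}{10\,{\rm yr}}\cdot\frac{10^{-5}}{\eps}\cdot\frac{1064\,{\rm nm}}{\lambda_\gamma}\right]^{1/4}.
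\end{align}
In case B the link detects such a band up to 2.2\,MHz. No protocol detects any background allowed by BBN that lies above 2.9\,MHz.

This also answers the question raised in \cite{Kondo}. Grant the laser of case A ideal recycling, arbitrary quantum control and three years. Detecting a background above 3\,MHz still requires $h_{100}^2\int\Omega_{\rm gw}\,d\ln f>10^2$, eight orders of magnitude above the BBN bound.

\paragraph{Comparison with the single-resonance limit.}
An L-shaped cavity resonant at $f_0$ with total power $P$ stores $U=P/4f_0$. By Result~\ref{res:three}, counting gives $\Lambda<0.53\,\omega_\gamma PTS_h(f_0)/(48\hbar f_0)$. In Table~I of \cite{Guo} the optimal scheme improves on counting by $1/\eps_{\rm res}$, where $\eps_{\rm res}$ is the loss of the whole resonator. For the octave spectrum, \cref{eq:Lmax} reads $\Lambda_{\max}=5\eta\,\omega_\gamma PTS_h(f_0)/(128\pi^2\eps\hbar f_0)$. At equal power, the link therefore reaches a value of $\Omega_{\rm gw}$ that is lower than this limit by a factor of at least
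\begin{align}
0.35\,\eta\,\frac{\eps_{\rm res}}{\eps}.
\end{align}
A resonant photon crosses many legs, so $\eps_{\rm res}\gg\eps$. With the reference value $\eps_{\rm res}=10^{-3}$ of \cite{Guo} and $\eps=10^{-5}$, the factor is 35. The gain arises because the link works at the loss limit over the whole band. A similar gap is known for deterministic signals \cite{Miao}.

The link is far beyond present technology. Reaching $\eps G=0.99$ needs $N_s\simeq10^7$, and the stations must produce no false click during the run.

\section*{Conclusion}
For light between freely falling stations, we have fixed the best sensitivity to an isotropic SGWB to within a factor of $1.64$ in strain, and exactly in the weak-signal limit at zero false alarm. It depends on the power, the photon energy, the loss and the running time. A straight link with unentangled grid states attains it. For laser light the response obeys a sum rule, and a tunable three-arm resonator with counters such as JJSCDs collects up to $4/5$ of it. Milliwatt devices of the kind considered in \cite{Kondo} cannot reach the BBN bound, whereas quantum mechanics allows a large facility to do so up to a few MHz. A practical realization of $\Pi_\theta$ and a budget for classical noise remain open.

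\appendix

\section{Derivation of the limit for arbitrary light}\label{app:bound}
Label the pairs (leg, bin) by $j=1,\dots,J$ in order of emission. Let $\hat n_j$ count all photons entering $j$. Its mean is at most $N_j=P_\ell\tau/\hbar\omega_\gamma$. By purifying all states and deferring all measurements, we write the experiment as a sequence of $h$-independent isometries, interleaved with the $J$ lossy phase shifts and followed by one binary measurement. Any loss beyond $\eps$ is absorbed into the isometries.

Fix a realization of $h$. A lossy phase shift is implemented by the isometry $V_{\varphi,\xi}$ that makes the replacement
\begin{align}
a^\dagger\to\sqrt\eta\,e^{i\varphi}a^\dagger+\sqrt\eps\,\xi\,e^\dagger,\qquad|\xi|=1,
\end{align}
in each mode of the bin. Here $e$ is a fresh mode that is never accessed again. No observable probability depends on $\xi$, so we may choose it as a function of $\varphi$. Acting on number states gives
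\begin{align}
V_{0,1}^\dagger V_{\varphi,\xi}=q^{\hat n},\qquad q=\eta e^{i\varphi}+\eps\xi,\qquad|q|\le1.
\end{align}
Choose $\xi=(1-\eta e^{i\varphi})/|1-\eta e^{i\varphi}|$. Then, for all real $\varphi$,
\begin{align}
|1-q|=\sqrt{\eps^2+4\eta\sin^2(\varphi/2)}-\eps\le\frac{\eta\varphi^2}{2\eps}.
\end{align}

Let $\psi_0$ and $\psi_h$ be the global states just before step $j$, without and with the GW. The isometries between the steps preserve their overlap. Let $Q_n$ project on $\hat n_j=n$. Since $|1-q^n|\le n|1-q|$, step $j$ changes the overlap by
\begin{align}
|\langle\psi_0|(1-q^{\hat n_j})|\psi_h\rangle|\le|1-q|\sum_nn\,\|Q_n\psi_0\|\,\|Q_n\psi_h\|\le|1-q|\,N_j,
\end{align}
where the last step is the Cauchy--Schwarz inequality. The overlap starts at 1, so the final states obey
\begin{align}
|\langle\Psi_0|\Psi_h\rangle|\ge1-\frac{\eta}{2\eps}\sum_jN_j\varphi_j^2.
\end{align}

Let $M$ be the measurement operator for the answer ``present'', and $p_h=\langle\Psi_h|M|\Psi_h\rangle$. Inserting $1=M+(1-M)$ and using Cauchy--Schwarz on each term,
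\begin{align}
|\langle\Psi_0|\Psi_h\rangle|\le\sqrt{p_Fp_h}+\sqrt{(1-p_F)(1-p_h)}.
\end{align}
The right side is concave in $p_h$, and $p_D=\E[p_h]$. Therefore
\begin{align}
\mathcal B\ge\E\,|\langle\Psi_0|\Psi_h\rangle|,\label{eq:Boverlap}
\end{align}
which gives $\mathcal B\ge1-\Lambda_Q/2$. For $p_F=0$ this reads $\sqrt{1-p_D}\ge1-\Lambda_Q/2$, so $p_D\le\Lambda_Q$. Finally, \cref{eq:Omega,eq:sigma} give $\sigma^2=3\omega_\gamma^2H_0^2\int d\ln f\,\Omega_{\rm gw}\,r/\omega_g^4$, and $r<2/3$ yields \cref{eq:Lmax}.

\section{Derivation of the sum rule}\label{app:sum}
Fix $A$ and a direction $\hat{\bm k}$ that is parallel to no leg. The excluded directions have measure zero. We use $u=t-\hat{\bm k}\cdot\bm x$ as the time variable. Leg $\ell$ becomes a delay line with positive delay $L_\ell(1-\mu_\ell)$. All ports of a station are at the same point, so a station only has its clock shifted by a constant. Losses are represented by beam splitters leading to extra outputs.

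Collect the amplitudes at a given $u$ on the legs, in the stations, and in the input and output lines into a vector $\alpha(u)$. We normalize it so that $\|\alpha\|^2$ is the photon number. The network is passive, so without a GW it evolves by a norm-preserving linear map $\mathcal U$. By \cref{eq:F}, the wave adds $i\omega_\gamma h(u)\hat F\alpha$ to $\partial_u\alpha$, where $\hat F$ multiplies by $F^A_\ell$ on leg $\ell$ and by zero elsewhere. To first order,
\begin{align}
\delta\alpha=i\omega_\gamma\int du\,h(u)\,v(u),\qquad v(u)=\mathcal U({\rm out},u)\,\hat F\alpha(u).
\end{align}
Let $\tilde v(f)=\int du\,e^{2\pi ifu}v(u)$. Different directions and polarizations are uncorrelated, so \cref{eq:corr} gives $\Lambda_L=\int_0^\infty WS_h\,df$ with
\begin{align}
W(f)=\frac{\omega_\gamma^2}{2}\Big\langle\sum_A\big(\|\tilde v(f)\|^2+\|\tilde v(-f)\|^2\big)\Big\rangle.
\end{align}
Let $N_\ell$ be the total number of photons that cross leg $\ell$. Each stays on it for an interval $L_\ell(1-\mu_\ell)$ of $u$. By Plancherel's theorem and the conservation of the norm,
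\begin{align}
\int_{-\infty}^\infty df\,\|\tilde v\|^2=\int du\,\|\hat F\alpha(u)\|^2=\sum_\ell N_\ell L_\ell\,(1-\mu_\ell)(F_\ell^A)^2.
\end{align}
The way the legs are connected has dropped out. We now use $\langle(1-\mu)(1+\mu)^2/4\rangle=1/6$ and $\hbar\omega_\gamma\sum_\ell N_\ell L_\ell=UT$ to obtain \cref{eq:sum}. As a check, for a single leg \cref{eq:sigma} and $\int_0^\infty r(y)y^{-2}dy=\pi/6$ give the same value.

The two coherent outputs have overlap of modulus $e^{-\|\delta\alpha\|^2/2}$. \Cref{eq:Boverlap} and Jensen's inequality then give $\mathcal B\ge e^{-\Lambda_L/2}$.

\section{Construction of the grid-state link}\label{app:grid}
We start from the nulling receiver for two-mode squeezed light \cite{Shi,Gardner}. We then change its projector slightly, so that the idler can be measured before the signal is sent.

\paragraph{The empty mode.}
Let the signal $a$ and the idler $b$ be in the state $\sqrt{1-\lambda^2}\sum_n\lambda^n\ket{n,n}$, with $\lambda^2=N_s/(1+N_s)$. This state is annihilated by $a-\lambda b^\dagger$. Let $\Psi$ be the state of signal, idler and environment after the loss. The loss mixes $a$ with vacuum, so $\Psi$ is annihilated by $a-\kappa b^\dagger$, with $\kappa=\sqrt\eta\,\lambda$. Note that $G=1/(1-\kappa^2)$. The operators
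\begin{align}
c=\sqrt G\,(a-\kappa b^\dagger),\qquad d=\sqrt G\,(b-\kappa a^\dagger)
\end{align}
are two independent canonical modes, and $c$ is in its vacuum in $\Psi$. The displacement operators factorize as
\begin{align}
D_a(\gamma)&=D_c(\sqrt G\gamma)\,D_d(-\sqrt{G-1}\,\gamma^*),\label{eq:Da}\\
D_b(\gamma)&=D_d(\sqrt G\gamma)\,D_c(-\sqrt{G-1}\,\gamma^*).\label{eq:Db}
\end{align}

\paragraph{The projector.}
Let $Q$ project mode $c$ on the closed span of the coherent states $\ket\beta$ with $\beta\in\Gamma$, and put $\Pi=1-Q$. (Projectors of this type appear in the theory of rotation algebras \cite{Boca}.) Since $0\in\Gamma$, we have $\Pi\Psi=0$.

Displacements by elements of $\Gamma$ map the span onto itself, so they commute with $\Pi$. By \cref{eq:Db}, $\Pi$ therefore commutes with $D_b(\sqrt\pi)$ and $D_b(i\sqrt\pi)$. The Zak transform \cite{Zak} identifies the idler space with the square-integrable functions of $\theta=(\theta_1,\theta_2)$ on a torus. These two operators then act as multiplication by $e^{i\theta_1}$ and $e^{i\theta_2}$. An operator that commutes with both is diagonal in $\theta$, so
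\begin{align}
\Pi=\int d^2\theta\;\Pi_\theta\otimes\ket\theta\langle\theta|_b,
\end{align}
where each $\Pi_\theta$ is a projector on the signal mode alone.

Measuring $\Pi$ is thus equivalent to measuring $\theta$ and then $\Pi_\theta$. The measurement of $\theta$ commutes with everything done to the signal, so the sender may perform it first. It leaves the signal in the grid state
\begin{align}
\ket{\psi_\theta}=\sqrt{1-\lambda^2}\sum_n\lambda^n\langle\theta|n\rangle\,\ket n,
\end{align}
whose squared norm is the probability density of $\theta$. The sender can equally draw $\theta$ from this density and prepare the normalized state directly, with no idler at all. The average state is thermal with $N_s$ photons. With the carrier, a bin holds $\alpha^2+N_s$ photons on average.

\paragraph{The cost of changing the projector.}
For a finite sum $x=\sum_{\beta\in\Gamma}x_\beta\ket\beta$, the overlaps $|\langle\beta|\beta'\rangle|=e^{-|\beta-\beta'|^2/2}$ and the Cauchy--Schwarz inequality give
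\begin{align}
\|x\|^2&\ge\Big(1-\sum_{\beta\ne0}e^{-|\beta|^2/2}\Big)\sum_\beta|x_\beta|^2,\\
|\langle n{=}1|x\rangle|^2&\le\Big(\sum_\beta|\beta|^2e^{-|\beta|^2}\Big)\sum_\beta|x_\beta|^2.
\end{align}
Hence $\|Q\ket{n{=}1}\|^2\le\zeta$. At $G=5$ the four shortest lattice vectors dominate and $\zeta\simeq1.8\times10^{-4}$. Every term in both sums decreases as $G$ grows further.

For a coherent state, the part of $\ket z-z\ket{n{=}1}$ orthogonal to the vacuum has squared norm at most $|z|^2(1-e^{-|z|^2/2})^2+|z|^4/2\le|z|^4$. Since $\Pi$ annihilates the vacuum,
\begin{align}
\|\Pi\ket z\|\ge\sqrt{1-\zeta}\,|z|-|z|^2.\label{eq:Piz}
\end{align}

\paragraph{One bin.}
The receiver applies $D_a(-\sqrt\eta\,\alpha)$. Up to a global phase, the state is then $D_a(\gamma)e^{i\varphi\hat n_a}\Psi$, with $\gamma=\sqrt\eta\,\alpha(e^{i\varphi}-1)$. In $\Psi$ the signal is thermal with mean $\eta N_s$, so
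\begin{align}
\|(e^{i\varphi\hat n_a}-1)\Psi\|\le|\varphi|\,\|\hat n_a\Psi\|\le(2N_s+1)|\varphi|.
\end{align}
By \cref{eq:Da}, in $D_a(\gamma)\Psi$ the mode $c$ is in the coherent state with $z=\sqrt G\gamma$. \Cref{eq:Piz} and the triangle inequality now give \cref{eq:click}.

\paragraph{The whole run.}
Given $h$, the $J=T/\tau$ bins are independent, so $1-p_D\le\E\exp[-\sum_jp(\varphi_j)]$. Put
\begin{align}
X=(1-\zeta)\,\eta G\alpha^2\sum_j\varphi_j^2,\qquad\Lambda'=\E[X].
\end{align}
Squaring \cref{eq:click} and using $\varphi^2\ge|e^{i\varphi}-1|^2\ge\varphi^2-\varphi^4/12$, we get $\sum_jp(\varphi_j)\ge X-Y$, where
\begin{align}
Y=\sum_j\Big[2|z_j|^3+2(2N_s+1)|z_j\varphi_j|+\frac{\eta G\alpha^2\varphi_j^4}{12}\Big].
\end{align}
It follows that $1-p_D\le\E[e^{-X}]+\E[Y]$. At fixed $\Lambda'$, the Gaussian moments give $\E[Y]=\mathcal O(J^{-1/2})+\mathcal O(N_s/\alpha)$.

Let $S_\varphi$ be the one-sided spectrum of $\varphi$, supported below $1/2\tau$, and define $B=\sigma^2/\sup S_\varphi$. Then $J\ge2BT$. We can write $X=\sum_ix_ig_i^2$, with independent standard normal $g_i$ and $\sum_ix_i=\Lambda'$. The covariance matrix of the $\varphi_j$ is a Toeplitz matrix with norm at most $\sup S_\varphi/2\tau$, so $x_i\le\Lambda'/2BT$. Using $\ln(1+2x)\ge2x-2x^2$,
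\begin{align}
\E[e^{-X}]=\prod_i(1+2x_i)^{-1/2}\le\exp\Big[-\Lambda'+\frac{\Lambda'^2}{2BT}\Big].
\end{align}
Finally, $\Lambda'/\Lambda_Q=(1-\zeta)\,\eps G\,\alpha^2/(\alpha^2+N_s)$. In the stated limit $G\to1/\eps$, and the ratio tends to $1-\zeta$ with $\zeta=\mathcal O(\eps^{-1}e^{-\pi\eta/\eps})$. In \cref{eq:achieve}, and wherever we call the coefficient sharp or exact, this factor multiplying $\Lambda_Q$ is understood. It differs from 1 by less than $10^{-130}$ for $\eps\le10^{-2}$.

\section{Calculation of the resonator response}\label{app:res}
Consider $m=2$ or $3$ arms along the coordinate axes, each carrying a photon flux $\Phi$ in each direction. Then $U=2mL\Phi\hbar\omega_\gamma$. For a wave of unit amplitude and $y=\omega_gL$, adding the outward and return legs of arm $a$ gives
\begin{align}
\varphi_a(t)&=\omega_\gamma L\,e^{i\omega_g(t-L)}\,e^A_{aa}\,\mathcal T_a,\\
\mathcal T_a&=\int_0^1ds\,e^{-iy\hat k_as}\cos[y(1-s)].
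\end{align}
Let $Q_\perp$ project the arm amplitudes on the dark ports. The dark field obeys
\begin{align}
\bm\chi(t)=\rho e^{i\delta}\bm\chi(t-2L)+i\sqrt\Phi\,Q_\perp\bm\varphi(t),
\end{align}
where $\rho$ is the round-trip amplitude and $\delta$ the detuning. Signal photons leave at the rate $(1-\rho^2)\|\bm\chi\|^2$, so
\begin{align}
\frac\Lambda T&=\Phi\omega_\gamma^2L^2\int_{-\infty}^\infty df\,\frac{S_h}{2}\,K(y)\,\frac{1-\rho^2}{|1-\rho e^{i(\delta-2y)}|^2},\\
K(y)&=\Big\langle\sum_A\Big[\sum_a|e^A_{aa}\mathcal T_a|^2-\frac1m\Big|\sum_ae^A_{aa}\mathcal T_a\Big|^2\Big]\Big\rangle.
\end{align}
As $\rho\to1$, the last factor in the integrand becomes a comb of lines at $2y=\delta$ (mod $2\pi$), each of area $1/2L$. One line contributes $\Lambda=T\Phi\omega_\gamma^2LKS_h/4$. Comparing with \cref{eq:w},
\begin{align}
w=\frac{3K}{2m}\quad\text{per line}.
\end{align}

\paragraph{Short arms.}
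We expand $\mathcal T_a=1-iy\hat k_a/2-y^2(1+\hat k_a^2)/6+\dots$ and note that $K$ is even in $y$. \Cref{eq:pol} gives
\begin{align}
\sum_A(e^A_{xx})^2=(1-\hat k_x^2)^2,\qquad C\equiv\sum_Ae^A_{xx}e^A_{yy}=\hat k_x^2\hat k_y^2-\hat k_z^2.
\end{align}
Their averages are $8/15$ and $-4/15$, and $\langle\hat k_x^2(1-\hat k_x^2)^2\rangle=8/105$. For $m=3$, the first term of $K$ is $\frac85(1-\frac{29}{84}y^2)$. In the second term the zeroth order cancels by tracelessness, and the cross terms at order $y^2$ are odd in $\hat k_a$. It therefore equals $\frac85\cdot\frac{y^2}{84}$. The difference is $K=\frac85(1-\frac5{14}y^2)$, which proves \cref{eq:w}. For $m=2$ we find $K(0)=4/5$, and so $w=3/5$.

\paragraph{L-shaped cavity.}
Here $m=2$, and the corner mirror exchanges the two arms, so $\delta=\pi$. The first resonance consists of the two lines $y=\pm\pi/2$. At these lines $|\mathcal T_a|\le\int_0^1\sin(\pi s/2)\,ds=2/\pi$, so
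\begin{align}
w=\frac32K(\pi/2)\le\frac3{\pi^2}\Big[\frac{16}{15}+2\langle|C|\rangle\Big].
\end{align}
Let $\phi$ be the azimuth of $\hat{\bm k}$. Then $C\le\frac14\sin^22\phi-\hat k_z^2$, and the positive part of the right side has average $1/9\pi$. Thus $\langle|C|\rangle\le\frac4{15}+\frac2{9\pi}$, and
\begin{align}
w\le\frac3{\pi^2}\Big(\frac85+\frac4{9\pi}\Big)<0.53.
\end{align}

\end{document}
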